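# A cross theorem for elementary and Liouvillian functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb C^N$ be the cross spanned by uncountable subsets of $N$ plane domains. Assume that all one-variable sections of $f\colon X\to\mathbb C$ are holomorphic and Liouvillian (resp. elementary). Then, on some polydisc, $f$ is the restriction of a Liouvillian (resp. elementary) function of $N$ variables. Consequently, a holomorphic function is expressible by quadratures if and only if its restriction to one very general line is. The result extends the classical theorems on separately rational and separately algebraic functions.

## 1. Introduction. Main result.

For a domain $\Omega\subset\mathbb C^N$ let $\mathcal M(\Omega)$ be its field of meromorphic functions, and put $\partial_j:=\partial/\partial z_j$. A function $f\in\mathcal M(\Omega)$ is *Liouvillian* if there are a subdomain $V$ and $y_1,\dots,y_m\in\mathcal M(V)$, $y_m=f|_V$, such that each $y_i$ satisfies one of the following conditions, where $K_i:=\mathbb C(z_1,\dots,z_N,y_1,\dots,y_{i-1})$:

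- (a) $y_i$ is algebraic over $K_i$;
- (b) $\partial_jy_i\in K_i$ for all $j$;
- (c) $y_i\ne0$ and $\partial_jy_i/y_i\in K_i$ for all $j$.

It is *elementary* if, in addition, $dy_i=du/u$ in case (b) and $dy_i=y_i\,du$ in case (c), for some $u\in K_i\setminus\{0\}$ (cf. [Kho 2019]). Both properties pass to restrictions and analytic continuations (Lemma 7).

For domains $D_j\subset\mathbb C$ and sets $A_j\subset D_j$ consider the cross
$$X:=\bigcup_{j=1}^N A_1\times\dots\times A_{j-1}\times D_j\times A_{j+1}\times\dots\times A_N .$$
The *sections* of $f\colon X\to\mathbb C$ are the functions $f(a_1,\dots,a_{j-1},\cdot,a_{j+1},\dots,a_N)$ with $a_l\in A_l$.

A set $T\subset\mathbb C^n$ is *thin* if it is covered by countably many zero sets of functions $g\not\equiv0$, each holomorphic on some polydisc. A product of $n$ uncountable sets is not thin: choose $a_1$ so that no $g(a_1,\cdot)$ vanishes identically, and use induction.

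Our main result reads as follows.

**Theorem 1.** *Let $N\ge2$ and let $A_1,\dots,A_N$ be uncountable. Assume that all sections of $f\colon X\to\mathbb C$ are holomorphic and Liouvillian (resp. elementary). Then there are a polydisc $P=P_1\times\dots\times P_N\subset D_1\times\dots\times D_N$, with all $A_j\cap P_j$ uncountable, and a Liouvillian (resp. elementary) function $F\in\mathcal O(P)$ such that $F=f$ on $X\cap P$.*

*Moreover, a function holomorphic on $D_1\times\dots\times D_N$ is Liouvillian (resp. elementary) as soon as, for each $j$, it is so in $z_j$ for a non-thin set of values of the other variables.*

**Corollary 2.** *For every $f\in\mathcal O(\Omega)$ there is a thin set $Z\subset\Omega\times\mathbb C^N$ with the following property. For any $(a,v)\notin Z$, the function $f$ is Liouvillian (resp. elementary) if and only if the germ of $t\mapsto f(a+tv)$ at $0$ is.*

Let now $N=2$, let $A_1,A_2$ be locally regular with $A_1$ Borel, and let $M$ be a proper analytic subset of a connected open neighborhood of $X$. By [Jar-Pfl 2001], Theorem 1, there are a domain $\widehat X\supset X$ and an analytic curve $\widehat M\subset\widehat X$ such that each separately holomorphic $f$ on $X\setminus M$ agrees on $X\setminus(M\cup\widehat M)$ with some $\widehat f\in\mathcal O(\widehat X\setminus\widehat M)$.

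**Corollary 3.** *If the sections of $f$, taken outside $M$, are Liouvillian (resp. elementary), then so is $\widehat f$.*

**Remark.** Hartogs' problem can be posed for every class of Liouville's hierarchy: does membership in each variable separately imply joint membership? The answer is positive for rational and for algebraic functions ([Boc-Mar 1948], Ch. IX; see also [Pal 1978], [Sha-Suk 1996]). Theorem 1 settles the elementary and the Liouvillian case, for which we know of no earlier answer. Functions defined by general linear differential equations are not treated here.

The difficulty is that a quadrature in one variable, with the others as parameters, is not an operation of type (b). For instance, $\int_0^zt^{w-1}e^{-t}dt$ is Liouvillian in $z$ but satisfies no algebraic differential equation in $w$ [Joh-Rei-Rub 1995]. The closest results concern a single system of equations. Linear systems with parameters were studied in [Cas-Sin 2007], and [Gor-Ovc 2014] compares separate and joint isomonodromy. Elementary primitives of closed forms were studied in [Cav-Rot 1975] and [Che-Cox-Wan 2026]. In Theorem 1 the formulas for different sections may be unrelated and of unbounded length, and no capacity condition is imposed on the sets $A_j$.

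Countable sets do not suffice. Let $(a_i)$, $(b_i)$ be injective sequences and put
$$f(z,w):=\sum_{n\ge1}c_n\prod_{i\le n}(z-a_i)^n(w-b_i)^n,$$
where the $c_n$ are algebraically independent over $\mathbb Q(a_i,b_i:i\ge1)$ and so small that $f$ is entire. All $f(a_i,\cdot)$ and $f(\cdot,b_i)$ are polynomials. The numbers $\partial_z^n\partial_w^nf(a_1,b_1)$ are triangular combinations of the $c_n$, so they are algebraically independent. But the derivatives of a Liouvillian function generate a field of finite transcendence degree over $\mathbb Q$.

## 2. Auxiliary results.

Put $\Delta:=\{1,\dots,N\}$ and let $\varnothing\ne J\subset\Delta$. A *$J$-field* is a field of characteristic zero with commuting derivations $\partial_j$, $j\in J$. Its *$J$-constants* are the elements killed by all of them. A $\Delta$-field is *finitely generated* if it is generated over $\mathbb Q$ by finitely many elements and their derivatives. Angle brackets denote generation of $\Delta$-fields.

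**Theorem 4** (Seidenberg's embedding theorem, [Sei 1958], [Sei 1969]; cf. [Pav-Pog-Raz 2022]). *Let $K\subset L$ be finitely generated $\Delta$-fields with $K\subset\mathcal M(\Omega)$. Then there are a subdomain $V\subset\Omega$ and a $\Delta$-embedding $L\to\mathcal M(V)$ which acts on $K$ by restriction.*

Every finitely generated $\Delta$-field lies in a *universal* $\Delta$-field $\mathcal U$ ([Kol 1973], Ch. III, §7). This means that each $\Delta$-embedding of a finitely generated $\Delta$-field into $\mathcal U$ extends to any finitely generated $\Delta$-extension. Such a field is algebraically closed. We always assume that $\mathcal U\supset\mathbb Q(z_1,\dots,z_N)$, and we write $C_J$ for the $J$-constants of $\mathcal U$.

An element $y$ is a *$J$-integral* over a field $K$ if $\partial_jy\in K$ for all $j\in J$. It is a *$J$-exponential* over $K$ if $y\neq0$ and $\partial_jy/y\in K$ for all $j\in J$. In both cases we call $y$ a *$J$-step* over $K$.

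**Lemma 5.** (a) *Let $K\subset\mathcal U$ be a finitely generated $\Delta$-field and let $a_j\in K$, $j\in J$, satisfy $\partial_ia_j=\partial_ja_i$. Each of the systems $\partial_jy=a_j$ $(j\in J)$ and $\partial_jy=a_jy$ $(j\in J)$ has a solution in $\mathcal U$ which is transcendental over $K$.*

(b) *For $l\notin J$, every homogeneous linear equation in $\partial_l$ of positive order over $C_J$ has a non-zero solution in $C_J$.*

(c) *Let $K_0\subset L\subset K_1\subset\mathcal U$ be finitely generated $\Delta$-fields. There is a $\Delta$-embedding $\sigma\colon L\to\mathcal U$ over $K_0$ which maps elements algebraically independent over $K_0$ to elements algebraically independent over $K_1$.*

(d) (Ostrowski's theorem, [Kol 1968].) *Let $C_J\subset K\subset\mathcal U$ be a $J$-field. If finitely many $J$-integrals over $K$ are algebraically dependent over $K$, then a non-trivial $C_J$-linear combination of them belongs to $K$.*

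(e) (Cf. [Put-Sin 2003], Lemma 1.17 and Appendix D.) *Let $K$ be a $J$-field whose $J$-constants form an algebraically closed field. Let $R$ be a finitely generated differential $K$-algebra and $\mathfrak m$ a maximal differential ideal. Then $R/\mathfrak m$ is a domain, and its fraction field has the same $J$-constants as $K$.*

*Proof of* (a)–(c). For (a) and (b), realize the coefficients as meromorphic functions by Theorem 4, solve on a small polydisc, and embed the result into $\mathcal U$. In (a), the field $K$ is countable, so the solution becomes transcendental after adding, resp. multiplying by, a suitable complex number. For (c), take a minimal prime $\mathfrak p$ of $L\otimes_{K_0}K_1$. It is a differential ideal, and the quotient is a free composite of $L$ and $K_1$ over $K_0$. Embed its fraction field into $\mathcal U$ over $K_1$. ∎

A *$J$-chain* in a $J$-field is a sequence $y_1,\dots,y_m$ in which each $y_i$ is algebraic, or a $J$-step, over $\mathbb Q(y_1,\dots,y_{i-1})$. The field it generates is a $J$-field. The chain is *elementary* if each $y_i$ is of one of the following kinds:

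- a $J$-constant, or one of the $z_j$, $j\in J$;
- algebraic over $\mathbb Q(y_1,\dots,y_{i-1})$;
- a *logarithm* or an *exponential* of some non-zero $u\in\mathbb Q(y_1,\dots,y_{i-1})$, that is, $\partial_jy_i=\partial_ju/u$ for all $j\in J$, resp. $y_i\ne0$ and $\partial_jy_i=y_i\partial_ju$ for all $j\in J$.

Let $\mathcal L_J$ (resp. $\mathcal E_J$) be the set of members of $J$-chains (resp. elementary $J$-chains) in $\mathcal U$. These are algebraically closed fields containing $C_J$, and they decrease as $J$ increases.

Both are $\Delta$-fields, by induction along a chain. Indeed, if $y$ is a $J$-integral (resp. $J$-exponential), then $\partial_ly$ (resp. $\partial_ly/y$) is a $J$-integral over any field containing $\partial_l\partial_jy$ (resp. $\partial_l(\partial_jy/y)$) for all $j\in J$. If $y$ is a logarithm (resp. exponential) of $u$, then $\partial_ly-\partial_lu/u$ (resp. $\partial_ly/y-\partial_lu$) lies in $C_J$.

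For a $\Delta$-field $K\subset\mathcal U$ let $K^J$ be the algebraic closure of the field generated by $K$ and all $J$-steps over $K$. For the same reason, $K^J$ is a $\Delta$-field.

**Lemma 6.** *Let a $J$-field $E$ be generated by a $J$-chain $y_1,\dots,y_m$, and let $E_0$ be a $J$-subfield. Then every $J$-embedding $\varphi\colon E_0\to\mathcal U$ extends to $E$.*

*Proof.* Suppose $\varphi$ is defined on $E':=E_0(y_1,\dots,y_{i-1})$, which is a finitely generated field. If $y_i$ is algebraic over $E'$, any field embedding of $E'(y_i)$ extending $\varphi$ commutes with the derivations. Otherwise $y_i$ is a transcendental $J$-step over $E'$, and Lemma 5(a) provides its image. ∎

**Lemma 7.** *Let $f\in\mathcal M(\Omega)$ and $\mathbb Q\langle z,f\rangle\subset\mathcal U$. Then $f$ is Liouvillian (resp. elementary) if and only if $f\in\mathcal L_\Delta$ (resp. $f\in\mathcal E_\Delta$). In particular, these properties depend only on the algebraic differential equations over $\mathbb Q(z)$ satisfied by $f$, and the domain $V$ may be chosen inside any given non-empty open set.*

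*Proof.* Put the coordinates and the finitely many complex numbers occurring in (a)–(c) in front of $y_1,\dots,y_m$. This gives a $\Delta$-chain, to which Lemma 6 applies. Conversely, apply Theorem 4, on any subdomain, to a chain containing $f$. The $\Delta$-constants become complex numbers. ∎

Call a field $\mathcal N\subset\mathcal U$ *invariant* if $\sigma(\mathcal N\cap L)\subset\mathcal N$ for every $\Delta$-embedding $\sigma\colon L\to\mathcal U$ of a finitely generated $\Delta$-subfield. The fields $\mathcal L_J$ are invariant, because $\sigma$ extends to any given chain.

The next lemma extracts a single quadrature from an arbitrary element. Its tools, generic conjugates and fields of definition, come from Kolchin's Galois theory.

**Lemma 8.** *Let $K\subset\mathcal U$ be an algebraically closed $\Delta$-field and $\mathcal N\subset\mathcal U$ an invariant $J$-field, both containing $C_J$. If $\mathcal N\cap K^J\not\subset K$, then $\mathcal N$ contains a $J$-step over $K$ which does not belong to $K$.*

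*Proof.* Take $g\in(\mathcal N\cap K^J)\setminus K$. Choose $J$-integrals $t=(t_1,\dots,t_r)$ and $J$-exponentials $e=(e_1,\dots,e_s)$ over $K$, algebraically independent over $K$, such that $g$ is algebraic over $K(t,e)$. Let
$$P=\sum_{\beta,n}P_{\beta n}(T)E^\beta Y^n\in K[T,E,Y]$$
be irreducible with $P(t,e,g)=0$. It involves $Y$, and since $g\notin K$ it also involves $T$ or $E$. As $K$ is algebraically closed, $P$ is irreducible over $\mathcal U$. Hence so is
$$Q(A,B,Y):=P(t+A,\;e_1B_1,\dots,e_sB_s,\;Y).$$

We claim that the ratios of the non-zero coefficients of $Q$ lie in $\mathcal N$. Write $Q=\sum_\mu\theta_\mu Q_\mu$, where the $\theta_\mu$ are linearly independent over $\mathcal N$ and $0\ne Q_\mu\in\mathcal N[A,B,Y]$. Then $\deg Q_\mu\le\deg Q$.

Let $K_0\subset K$ be the $\Delta$-field generated by the coefficients of $P$ and by all $\partial_jt_i$, $\partial_je_i/e_i$, $j\in J$. Put $L:=K_0\langle t,e,g\rangle$, and let $K_1$ be generated over $L$ by the coefficients of all $Q_\mu$. Take $\sigma$ from Lemma 5(c) and put $a_i:=\sigma t_i-t_i$, $b_i:=\sigma e_i/e_i$. These elements lie in $C_J\subset\mathcal N$ and are algebraically independent over $K_1$. Moreover $\sigma g\in\mathcal N$ and $Q(a,b,\sigma g)=0$.

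By linear independence, $Q_\mu(a,b,\sigma g)=0$ for every $\mu$. The ideal of the point $(a,b,\sigma g)$ over $K_1$ is generated by $Q$. So $Q_\mu$ is a scalar multiple of $Q$, which proves the claim.

Suppose that some $P_{\beta n}=\sum_\alpha p_\alpha T^\alpha$ has degree $d\ge1$. Let $\varepsilon_1,\dots,\varepsilon_r$ be the unit multi-indices. Choose $\gamma$ with $|\gamma|=d-1$ such that some $p_{\gamma+\varepsilon_i}\neq0$. The coefficients of $A^{\gamma+\varepsilon_k}B^\beta Y^n$ and $A^\gamma B^\beta Y^n$ in $Q$ are, respectively,
$$e^\beta p_{\gamma+\varepsilon_k}\qquad\text{and}\qquad e^\beta\Big(p_\gamma+\sum_k(\gamma_k+1)p_{\gamma+\varepsilon_k}t_k\Big).$$
Dividing by $e^\beta p_{\gamma+\varepsilon_i}$, we find $u\in K$ and $0\ne\lambda\in(\mathcal N\cap K)^r$ such that $y:=u+\sum_k\lambda_kt_k\in\mathcal N$.

Among all such pairs $(u,\lambda)$ take one for which $\lambda$ has the fewest non-zero entries, and normalize one entry to be $1$. For $j\in J$, the element $\partial_jy\in\mathcal N$ has the same form with $\partial_j\lambda$ in place of $\lambda$. By minimality $\partial_j\lambda=0$. Thus $y$ is a $J$-integral over $K$, and $y\notin K$.

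It remains to consider the case where $P$ does not involve $T$. Being irreducible, $P$ then contains monomials with two different exponents $\beta\ne\beta'$. The claim gives $\kappa e^{\beta-\beta'}\in\mathcal N$ for some $\kappa\in K\setminus\{0\}$. This is a $J$-exponential over $K$ which is not in $K$. ∎

A holomorphic function $g$ of one variable is *differentially algebraic* if $g,g',g'',\dots$ are algebraically dependent over $\mathbb Q$. Liouvillian functions have this property. As in the rational case, a section of this kind can be recovered from finitely many of its values, and this replaces the usual capacity condition.

**Lemma 9.** *Let the $A_j$ be uncountable and let all sections of $f\colon X\to\mathbb C$ be holomorphic and differentially algebraic. Then there are a polydisc $P$, with all $A_j\cap P_j$ uncountable, and $F\in\mathcal O(P)$ such that $F=f$ on $X\cap P$.*

*Proof.* We use induction on $N$, the case $N=1$ being trivial. All discs and balls are taken from fixed countable bases. Write $z=(z',w)$.

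For each $b\in A_N$ the inductive assumption gives an extension $F_b$ of $f(\cdot,b)$. For $b$ in an uncountable set $B\subset A_N$, these extensions are defined on the same polydisc $P'$. The set $A':=(A_1\times\dots\times A_{N-1})\cap P'$ is not thin. Fix a countable dense subset $B_0$ of the set of those points of $B$ which are condensation points of $B$. It has no isolated points.

Fix $a\in A'$ and put $g:=f(a,\cdot)$. Take an equation $R(g,\dots,g^{(n-1)})=0$ over $\mathbb Q$ of least order, and then of least degree. Its separant $S$, the derivative of $R$ in the last argument, does not vanish identically along $g$. Differentiation gives
$$g^{(n)}=H(g,\dots,g^{(n-1)}),$$
where $H$ is rational over $\mathbb Q$ with denominator $S$.

Choose $b_0\in B_0$ at which $S$ does not vanish, and let $\eta(a)\in\mathbb C^n$ be the initial data of $g$ at $b_0$. The solution $\Phi(w,\eta)$ with initial data $\eta$ is holomorphic on some $V\times W\ni(b_0,\eta(a))$, where $V\subset D_N$ is a disc.

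The functions $\partial\Phi/\partial\eta_i(\cdot,\eta(a))$, $i=1,\dots,n$, are linearly independent, since their Wronskian at $b_0$ is $1$. Hence there are $b_1,\dots,b_n\in B_0\cap V$ such that $\Theta(\eta):=(\Phi(b_k,\eta))_{k=1}^n$ is biholomorphic on a ball $W'\subset W$ containing $\eta(a)$.

There are only countably many choices of $R,b_0,\dots,b_n,V,W,W'$. So one choice serves all $a$ in a non-thin set $T\subset A'$. The map $\Xi:=(F_{b_1},\dots,F_{b_n})$ satisfies $\Xi(a)=\Theta(\eta(a))$ on $T$. Take a polydisc $U\subset\Xi^{-1}(\Theta(W'))$ such that $T\cap U$ is not thin, and put
$$F(z',w):=\Phi\big(w,(\Theta|_{W'})^{-1}(\Xi(z'))\big),\qquad(z',w)\in P:=U\times V.$$
All the sets $A_j\cap P_j$ are uncountable, and $F=f$ on $(T\cap U)\times V$.

Now we apply the identity principle three times. First, $F(\cdot,b)=F_b$ on $U$ for $b\in B\cap V$. Second, $F=f$ on $(A'\cap U)\times V$, and in particular on $\prod_j(A_j\cap P_j)$. Finally, $F=f$ on every branch of $X\cap P$. ∎

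## 3. Proof of the main theorem.

**Step 1.** Let $F$ be given by Lemma 9. For each $j$, its sections in $z_j$ through the non-thin set $\prod_{l\ne j}(A_l\cap P_l)$ are restrictions of sections of $f$. So it suffices to prove the second assertion. From now on $f\in\mathcal O(D_1\times\dots\times D_N)$ and $\mathcal U\supset\mathbb Q\langle z,f\rangle$.

**Step 2.** We show that $f\in\mathcal L_{\{j\}}$ (resp. $f\in\mathcal E_{\{j\}}$) for each $j$.

The ring $\mathbb Q[z_j,f,\partial_jf,\partial_j^2f,\dots]$ is countable. Each of its non-zero elements vanishes identically only on a thin set of lines parallel to the $j$-th axis. Hence there is such a line on which $f$ is Liouvillian (resp. elementary) and for which restriction is injective on this ring. The inverse of the restriction is a $\{j\}$-embedding of the fraction field into $\mathcal U$. By Lemma 6 it extends to a chain containing the section, which proves the assertion.

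By Lemma 7 and induction, it remains to prove the following. For $l\notin J$ and $I:=J\cup\{l\}$,
$$\mathcal L_J\cap\mathcal L_{\{l\}}=\mathcal L_I,\qquad\mathcal E_J\cap\mathcal E_{\{l\}}=\mathcal E_I.\tag{$*$}$$
In either case let $\mathcal F$ be the left-hand side and $\mathcal K$ the right-hand side. Then $\mathcal K\subset\mathcal F$ are algebraically closed $\Delta$-fields. Put $\delta:=\partial_l$.

**Step 3.** We have $\mathcal F\cap C_J\subset\mathcal K$.

Indeed, let $c\in\mathcal F\cap C_J$, and let $E$ be generated by an $\{l\}$-chain (resp. elementary $\{l\}$-chain) containing $z_l$ and $c$. Equip $E$ with $\delta$ and with the zero derivations in place of $\partial_j$, $j\in J$. The chain becomes an $I$-chain of the same kind. The field $\mathbb Q(z_l,c,\delta c,\dots)$ lies in $C_J$, so its inclusion into $\mathcal U$ is an $I$-embedding. Lemma 6 gives $c\in\mathcal K$.

**Step 4.** Let $y_1,\dots,y_m\in\mathcal U$ and $y_m\in\mathcal F$. Suppose that each $y_i$ is a $J$-constant, or is algebraic over $\mathcal K(y_1,\dots,y_{i-1})$, or is a logarithm or exponential, with respect to $J$, of a non-zero element $u_i$ of this field. We prove that $y_m\in\mathcal K$, by the classical specialization of constants.

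Choose $0\ne h_i\in\mathcal K[y_1,\dots,y_{i-1}]$ such that $R_i:=\mathcal K[y_1,\dots,y_{i-1},1/h_i]$ contains the coefficients of the monic minimal polynomial of $y_i$, resp. the elements $u_i^{\pm1}$. Choose a non-zero common multiple $h\in\mathcal K[y_1,\dots,y_m]$ of the $h_i$ such that $R:=\mathcal F[y_1,\dots,y_m,1/h]$ is stable under $\partial_j$, $j\in J$.

Let $\pi$ be the quotient map of $R$ by a maximal differential ideal. It is the identity on $\mathcal F$. By Lemma 5(e) and Step 3, all $J$-constants of the fraction field of $\pi(R)$ belong to $\mathcal K$.

Assume that $\pi y_1,\dots,\pi y_{i-1}\in\mathcal K$, so that $\pi(R_i)\subset\mathcal K$. If $y_i$ is a $J$-constant or is algebraic, then $\pi y_i\in\mathcal K$. Otherwise $0\ne\pi u_i\in\mathcal K$. By Lemma 5(a), $\mathcal K$ contains a logarithm $\ell$ and an exponential $\epsilon$ of $\pi u_i$ with respect to $I$. Then $\pi y_i-\ell$, resp. $\pi y_i/\epsilon$, is a $J$-constant, and again $\pi y_i\in\mathcal K$. Consequently $y_m=\pi y_m\in\mathcal K$.

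This proves the elementary case of $(*)$. From now on we consider the Liouvillian case. Let $H_0$ be the algebraic closure of the composite $\mathcal KC_J$, and put
$$H_{n+1}:=H_n^I,\qquad H:=\bigcup_nH_n .$$
We have just proved that
$$\mathcal F\cap H_0=\mathcal K.\tag{$**$}$$

**Step 5.** Let $\mathcal N$ be the set of all $g\in\mathcal U$ such that $g,\delta g,\delta^2g,\dots$ are algebraically dependent over $C_J$. We show that $\mathcal L_J\cap\mathcal N\subset H$.

Counting transcendence degrees, we see that $\mathcal N$ is an algebraically closed field, stable under $\delta$. It contains every solution of a non-trivial algebraic $\delta$-equation over $\mathcal N$. Hence $\mathcal N$ contains $\mathcal L_{\{l\}}$ and $H$. Applying $\partial_j$, $j\in J$, to a minimal equation of $g\in\mathcal N$ gives a non-trivial linear $\delta$-equation for $\partial_jg$ over $\mathcal N$. So $\mathcal N$ is a $J$-field. It is invariant, because embeddings extend to the coefficients of an equation and preserve $C_J$.

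We first prove that *every $J$-step $y\in\mathcal N$ over $H$ belongs to $H$.*

Let $y$ be a $J$-integral. Then so are all $\delta^iy$. By Lemma 5(d), there is a non-zero linear operator $L\in C_J[\delta]$ with $Ly\in H$. (This is the Picard–Fuchs operator familiar from [Cas-Sin 2007].) We show, by induction on the order of $L$, that any $J$-integral $y$ over $H$ with $Ly\in H$ lies in $H$. Order zero is clear.

In positive order, Lemma 5(b) gives $0\ne\epsilon\in C_J$ with $L\epsilon=0$. Thus $L=L_1\circ(\delta-\delta\epsilon/\epsilon)$ with $L_1\in C_J[\delta]$. The element $y_1:=\delta y-y\,\delta\epsilon/\epsilon$ is a $J$-integral over $H$ with $L_1y_1\in H$, so $y_1\in H$. Now
$$\delta(y/\epsilon)=y_1/\epsilon\in H,\qquad\partial_j(y/\epsilon)=(\partial_jy)/\epsilon\in H,\quad j\in J.$$
Therefore $y/\epsilon$ is an $I$-integral over $H$, and $y\in H$.

If $y$ is a $J$-exponential, then $\delta y/y\in\mathcal N$ is a $J$-integral over $H$, hence belongs to $H$. So $y$ is an $I$-exponential over $H$, and again $y\in H$.

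Now put $G_0:=H$ and $G_{n+1}:=G_n^J$. Then $\mathcal L_J\subset\bigcup_nG_n$. Assume that $\mathcal N\cap G_n=H$, and suppose that $\mathcal N\cap G_{n+1}\ne H$. Lemma 8 gives a $J$-step $y\in\mathcal N\setminus G_n$ over $G_n$. Its derivatives $\partial_jy$ (resp. $\partial_jy/y$), $j\in J$, lie in $\mathcal N\cap G_n=H$. By the above, $y\in H\subset G_n$, a contradiction. Thus $\mathcal N\cap G_n=H$ for all $n$.

**Step 6.** By Step 5, $\mathcal F\subset\mathcal L_J\cap\mathcal N\subset H$. It remains to show that $\mathcal F\cap H_n=\mathcal K$ for all $n$. For $n=0$ this is $(**)$.

Assume it for $n$, and suppose that it fails for $n+1$. The field $\mathcal F$ is invariant, and both $\mathcal F$ and $H_n$ contain $C_I$. Lemma 8, applied with $I$ in place of $J$, gives an $I$-step $y\in\mathcal F\setminus H_n$ over $H_n$. Its derivatives $\partial_iy$ (resp. $\partial_iy/y$), $i\in I$, lie in $\mathcal F\cap H_n=\mathcal K$. Since $\mathcal K=\mathcal L_I$ is closed under $I$-steps, $y\in\mathcal K\subset H_n$, a contradiction.

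Hence $\mathcal F=\mathcal K$, which proves $(*)$ and the theorem. ∎

*Proof of Corollary 2.* Substitute $t\mapsto f(a+tv)$ into a differential polynomial over $\mathbb Q[t]$. The result is a power series in $t$ whose coefficients are holomorphic in $(a,v)$. Whenever this series is not identically zero, choose one non-zero coefficient. Let $Z$ be the union of the zero sets of the chosen functions. The germs with $(a,v)\notin Z$ all satisfy the same equations. By Lemma 7, either all of them are Liouvillian (resp. elementary) or none is.

Suppose that $f$ belongs to the class in question. Choose $(a,v)\notin Z$ with $a\in V$ such that the $y_i$ are holomorphic near $a$ and no denominator occurring in (a)–(c) vanishes at $a$. Restricting the $y_i$ to the line shows that the germ belongs to the class.

Conversely, suppose that all these germs belong to the class. Choose a basis $v_1,\dots,v_N$ such that none of the functions defining $Z$ vanishes identically on any $\Omega\times\{v_j\}$. In the corresponding coordinates, the second assertion of Theorem 1 applies on any polydisc in $\Omega$. (For $N=1$ no argument is needed.) ∎

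*Proof of Corollary 3.* The set $A_1\times A_2$ is not thin, so it contains a point outside $M\cup\widehat M$. Take a small bidisc $P$ around this point, disjoint from $M\cup\widehat M$. By local regularity, the sets $A_j\cap P_j$ are uncountable. Apply the second assertion of Theorem 1 to $\widehat f|_P$. ∎
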